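\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[A short proof of the non-homogeneous dyadic representation]
{A short proof of the dyadic representation of non-homogeneous
Calder\'on--Zygmund operators}
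\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dyadic representation theorem of Grau de la
Herr\'an and Hyt\"onen, for measures that need not be doubling. The resulting
formula also yields the non-homogeneous $T(1)$ theorem under the plain Dini
condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many estimates for singular integrals can be proved by writing the operator as
an average of dyadic models. This applies to the $T(1)$ theorem of
David--Journ\'e \cite{DJ}, to its non-homogeneous version due to
Nazarov--Treil--Volberg \cite{NTV} (see \cite{Volberg}), and to Hyt\"onen's
$A_2$ theorem \cite{HyA2}. One measure of the efficiency of a representation is
the exponent $\alpha$ that it requires in the condition
\begin{equation}\label{eq:Dini}
  \int_0^1\omega(t)\Big(1+\log\frac1t\Big)^\alpha\frac{dt}{t}<\infty
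\end{equation}
on the modulus of continuity of the kernel. For the Lebesgue measure, the $T(1)$
theorem with $\alpha=\frac12$ goes back to Figiel \cite{Figiel} and
Deng--Yan--Yang \cite{DYY}, and Li \cite{Li} has recently reached $\alpha=0$ by
Fourier analysis. Grau de la Herr\'an and Hyt\"onen \cite{GH} obtained
$\alpha=\frac12$ without any doubling assumption, by means of a new
representation theorem. Our purpose is to give a short proof of that theorem.

The setting is as follows. Cubes are half-open and parallel to the axes, and
distances are taken in the $\ell^\infty$ norm. Let $\mu$ be a Borel measure on
$\R^d$ with $\mu(B(x,r))\leq Cr^n$ for all $x$ and $r>0$. We write
$\pair fg=\int fg\,d\mu$, and $\Norm{\cdot}{p}$ is the norm of $L^p(\mu)$. Let
$T$ and $T^*$ be linear operators from the span of the indicators of cubes to
$L^2(\mu)$ such that $\pair{Tf}{g}=\pair{f}{T^*g}$ and
\[
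  Tf(x)=\int\K(x,y)f(y)\,d\mu(y),\qquad x\notin\supp f.
\]
We assume that $\abs{\K(x,y)}\leq C\abs{x-y}^{-n}$ and that
\begin{equation}\label{eq:smooth}
  \abs{\K(x,y)-\K(x,y')}+\abs{\K(y,x)-\K(y',x)}
  \leq\frac{C}{\abs{x-y}^n}\,\omega\Big(\frac{\abs{y-y'}}{\abs{x-y}}\Big)
\end{equation}
for $\abs{y-y'}\leq\frac12\abs{x-y}$. Here $\omega$ is increasing and
subadditive, vanishes only at $0$, and satisfies \eqref{eq:Dini} with
$\alpha=0$; equivalently, $\sum_{k\geq1}\omega(2^{-k})<\infty$. (In \cite{GH},
this last hypothesis is introduced in Section 5.1, where the paraproducts are
bounded.) Finally, we assume the testing conditions
\begin{equation}\label{eq:testing}
  \Norm{T1_Q}{2}+\Norm{T^*1_Q}{2}\leq C\mu(Q)^{1/2}
  \qquad\text{for all cubes }Q.
\end{equation}
Throughout, $C$ depends only on $d$, $n$, $\omega$ and the constants above.

\begin{theorem}[{\cite[Theorem 1.1]{GH}}]\label{thm:main}
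For test functions $f,g$ as in Section~\ref{sec:setup},
\[
  \pair{Tf}{g}
  =\E\sum_{k\in\Z\setminus\{0\}}\omega(2^{-\abs k})
     \big(\pair{R_kf}{g}+\pair{Q_kf}{g}\big)
   +\E\pair{\Pi_{T1}f}{g}+\E\pair{f}{\Pi_{T^*1}g},
\]
with absolute convergence. Here $\E$ is the average over a random dyadic system,
the $\Pi_b$ are dyadic paraproducts, and $R_k,Q_k$ are dyadic operators,
described in Theorem~\ref{thm:details}. In every dyadic system,
\[
  \Norm{\Pi_b}{2\to2}\leq C,\qquad
  \Norm{R_k}{2\to2}\leq C,\qquad
  \Norm{Q_k}{2\to2}\leq C\sqrt{\abs k}.
\]
For doubling $\mu$, the operators $R_k$ and $Q_k$ split into $O(\abs k)$ dyadic
shifts of complexity $O(\abs k)$.
\end{theorem}

For the Lebesgue measure, a streamlined proof was given by
Airta--Martikainen--Vuorinen \cite{AMV}; see also the earlier argument of
Hyt\"onen \cite{HyFound} for H\"older kernels. The short route in that setting
is Figiel's. A telescoping sum pairs each $TD_If$, where $D_If$ is a martingale
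difference, with the averages of $g$ on the scale of $I$, and one subtracts the
constant $\ave g_I$ to split off a paraproduct. Without doubling, this
subtraction is problematic: it creates the term
$\ave g_I\int_{3I}TD_If\,d\mu$, and estimating this by \eqref{eq:testing} costs
the unbounded factor $(\mu(3I)/\mu(I))^{1/2}$. The proof in \cite{GH} takes a
longer route. It expands both functions, makes the smaller cube of each pair
good by a first averaging, separates cases according to the relative size of the
cubes, and averages a second time to find common ancestors.

Our observation is that the short route is open for all measures after two
changes. \emph{We subtract $\ave g_I$ only outside $3I$}, where the kernel
estimate makes this harmless, and \emph{we split off the paraproduct after the
averaging instead of before it}. One averaging then produces both the common
ancestors and the correct non-homogeneous paraproduct. The double expansion, its
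case analysis and the first averaging disappear, as do the operators $R_k$ with
$\abs k\geq2$. We also need no Haar functions, no non-homogeneous BMO spaces and
no paraproduct theorem. The only result quoted in the proof is the dyadic
Carleson embedding theorem.

The other ingredients are known. Random dyadic systems, good cubes and the
paraproduct come from \cite{NTV}, and the Whitney argument that bounds the
paraproduct is standard in that circle of ideas. The averaging identity is that
of \cite{HyFound}, applied to the $2$-good cubes of \cite{GH}. The rings by
which we decompose $\R^d$ are the interaction lists of the fast multipole method
\cite{GR}. The form of the model operators, the orthogonality argument giving
$\sqrt{\abs k}$, and the regrouping into shifts are due to \cite{GH}.

Summing the norm bounds in Theorem~\ref{thm:main} gives the $T(1)$ theorem of
\cite{GH}, with $\alpha=\frac12$. Our formula for $Q_k$ allows one to do better.
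In Section~\ref{sec:Dini}, which is not needed for Theorem~\ref{thm:main}, we
show that
\begin{equation}\label{eq:block}
  \Big\|\sum_{N\leq\abs k<2N}\omega(2^{-\abs k})Q_k\Big\|_{2\to2}
  \leq CN\omega(2^{-N}),\qquad N=1,2,\ldots
\end{equation}
Grouping the complexities in this way is the device used by Li \cite{Li} for the
Lebesgue measure. For non-doubling measures, the following consequence appears
to be new.

\begin{corollary}\label{cor:T1}
Under the assumptions above, with $\alpha=0$ in \eqref{eq:Dini}, the operator
$T$ is bounded on $L^2(\mu)$.
\end{corollary}

\begin{proof}[Proof assuming Theorem~\ref{thm:main} and \eqref{eq:block}]
By Cauchy condensation,
\[
  \sum_{N=1,2,4,\ldots}N\omega(2^{-N})\leq2\sum_{k\geq1}\omega(2^{-k})<\infty,
\]
so $\abs{\pair{Tf}{g}}\leq C\Norm f2\Norm g2$ for test functions. Arbitrary
dyadic step functions $f,g$ become test functions once we subtract
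$\ave f_Q1_Q$ and $\ave g_Q1_Q$, where $Q$ is a large cube with integer
vertices. The terms containing $1_Q$ are controlled by \eqref{eq:testing}, and
we conclude by density.
\end{proof}

\subsection{Plan of the paper}

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:details}
describes the model operators. We derive the representation in
Section~\ref{sec:identities}, the norm bounds in Section~\ref{sec:estimates},
and the assertions on doubling measures in Section~\ref{sec:shifts}.
Section~\ref{sec:Dini} contains the proof of \eqref{eq:block}.

\section{Preliminaries}\label{sec:prelim}

A \emph{grid} is the tiling of $\R^d$ by the cubes $Q+\ell(Q)m$, $m\in\Z^d$, for
some cube $Q$. A \emph{dyadic system} is a union $\D=\bigcup_{j\in\Z}\D_j$ of
grids, where $\D_{j+1}$ is obtained by bisecting the cubes of $\D_j$. For
$I\in\D$, we denote the centre by $c_I$, the concentric triple by $3I$, and the
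$k$th ancestor by $I^{(k)}$. Let $\ave f_I$ be the $\mu$-average of $f$ on $I$;
terms involving division by $\mu(I)=0$ are read as zero. We put
\[
  E_jf=\sum_{I\in\D_j}\ave f_I1_I,\qquad D_j=E_{j+1}-E_j,\qquad
  M_j=\tfrac12(E_j+E_{j+1}),
\]
and, for $K\in\D_i$,
\[
  D_K=1_KD_i,\qquad D_K^{(u)}=1_KD_{i+u},\qquad
  P_K^{(m)}=\sum_{u=0}^{m-1}D_K^{(u)}=1_K(E_{i+m}-E_i).
\]
The $D_K$ are mutually orthogonal projections in $L^2(\mu)$, and hence
\begin{equation}\label{eq:orth}
  \sum_{K\in\D}\Norm{D_K^{(u)}f}{2}^2\leq\Norm f2^2,\qquad
  \sum_{K\in\D}\Norm{P_K^{(m)}f}{2}^2\leq m\Norm f2^2.
\end{equation}

\subsection{Consequences of the assumptions}

Since $D_If$ is a linear combination of the indicators of $2^d$ disjoint cubes,
\eqref{eq:testing} gives
\begin{equation}\label{eq:near}
  \Norm{TD_If}{2}\leq C\Norm{D_If}{2}.
\end{equation}
The complement of $3I$ is partitioned by the rings
\[
  S_k(I)=3I^{(k)}\setminus3I^{(k-1)},\qquad k\geq1.
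\]
If $x\in S_k(I)$ and $y\in I$, then $\abs{x-y}\geq2^{k-1}\ell(I)$ and
$\abs{y-c_I}\leq\frac12\ell(I)$. Thus \eqref{eq:smooth} shows that
\begin{equation}\label{eq:ring}
  \abs{\K(x,y)-\K(x,c_I)}\leq C\frac{\omega(2^{-k})}{\ell(I^{(k)})^n},
  \qquad x\in S_k(I),\ y\in I.
\end{equation}
As $\mu(S_k(I))\leq C\ell(I^{(k)})^n$, summation over $k$ gives
\begin{equation}\label{eq:Hormander}
  \int_{(3I)^c}\abs{\K(x,y)-\K(x,c_I)}\,d\mu(x)\leq C,\qquad y\in I.
\end{equation}
Since $\int D_If\,d\mu=0$, these two bounds imply
\begin{align}
  \abs{TD_If}&\leq C\frac{\omega(2^{-k})}{\ell(I^{(k)})^n}\Norm{D_If}{1}
    \quad\text{on }S_k(I),\label{eq:far}\\
  \Norm{1_{(3I)^c}TD_If}{1}&\leq C\Norm{D_If}{1}.\label{eq:tail}
\end{align}

The function $T^*1$, and symmetrically $T1$, has its usual meaning: on a cube
$W\in\D$ it is given, up to an additive constant, by
\begin{equation}\label{eq:T1}
  T^*1_Q+\int_{Q^c}\big(\K(x,\cdot)-\K(x,c_W)\big)\,d\mu(x),
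\end{equation}
where $Q$ is any cube containing $3W$. By \eqref{eq:Hormander} and Fubini's
theorem, $\pair{D_If}{T^*1}=\int TD_If\,d\mu$ for $I\subseteq W$. In particular,
$D_IT^*1$ does not depend on the choice of $W$ and $Q$.

\subsection{The random set-up}\label{sec:setup}

As in \cite[Section 2.1]{GH}, the \emph{test functions} $f,g$ have bounded
support and integral zero, and are constant on the cubes of a common grid, which
may be arbitrarily fine. We take this grid as $\D_0$, which determines $\D_j$
for $j>0$. For $j=0,-1,-2,\ldots$, there are $2^d$ grids whose bisection is
$\D_j$. We choose $\D_{j-1}$ uniformly among them, independently of the earlier
choices.

Let $\tau\geq0$ be the least integer for which $f$ and $g$ both vanish outside a
single cube of $\D_{-\tau}$. A given boundary hyperplane of $\D_0$ is also one
of $\D_{-i}$ with probability $2^{-i}$, and only finitely many of them meet a
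fixed ball containing the supports. Hence
$\mathbb P(\tau>i)\leq C_{f,g}2^{-i}$, and $\E\tau<\infty$. We have $E_jf=f$ for
$j\geq0$ and $E_jf=0$ for $j\leq-\tau$, so that
\begin{equation}\label{eq:finite}
  \E\,\#\{I\in\D:D_If\neq0\}\leq C_{f,g}\,\E\tau<\infty.
\end{equation}
The same statements hold for $g$.

A cube $L\in\D$ is called \emph{good} if $3L\subseteq L^{(2)}$.

\begin{lemma}\label{lem:average}
Let $F$ be a non-random function of a cube that vanishes on $\D_j$ for $j>0$. If
$\E\sum_{L\in\D}\abs{F(L)}<\infty$, then
\[
  \E\sum_{L\in\D}F(L)=2^d\,\E\sum_{L\in\D\ \mathrm{good}}F(L).
\]
\end{lemma}

\begin{proof}
Given that $L\in\D_j$ with $j\leq0$, the $4^d$ positions of $L$ in $L^{(2)}$ are
equally likely, and $2^d$ of them are good. Thus
$\mathbb P(L\in\D)=2^d\,\mathbb P(L\in\D\text{ and }L\text{ is good})$. Multiply
by $F(L)$ and sum over the countably many cubes that can occur.
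\end{proof}

\section{The representation theorem: form of the operators}\label{sec:details}

We prove Theorem~\ref{thm:main} together with the following description.

\begin{theorem}\label{thm:details}
In Theorem~\ref{thm:main}, one can take $R_k=0$ for $\abs k\geq2$ and
\[
  \Pi_bf=2^d\sum_{I\ \mathrm{good}}\ave f_{I^{(2)}}D_Ib,\qquad
  R_1=\sum_{K\in\D}B_K,\qquad Q_k=\sum_{K\in\D}A_K^{(k)}\quad(k\geq1).
\]
The blocks are uniformly bounded on $L^2(\mu)$ and satisfy
\begin{equation}\label{eq:structure}
  B_K=P_K^{(3)}B_KD_K^{(2)},\qquad A_K^{(k)}=P_K^{(k+3)}A_K^{(k)}D_K^{(k+2)},
\end{equation}
and the kernel of $A_K^{(k)}$ is dominated by
\begin{equation}\label{eq:kernel}
  C\frac{1_K(x)1_K(y)}{\ell(K)^n}
  +C\sum_{I:I^{(k+2)}=K}\frac{1_I(x)1_I(y)}{\mu(I)}.
\end{equation}
The operators $R_{-1}^*$ and $Q_{-k}^*$ have the same form as $R_1$ and $Q_k$.

If $\mu$ is doubling, the kernel of $B_K$ is bounded by $C/\mu(K)$, and $R_k$,
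$Q_k$ and their adjoints map $L^1(\mu)$ to $L^{1,\infty}(\mu)$ with norm at most
$C\abs k$.
\end{theorem}

This corresponds to \cite[Theorem 3.1]{GH} with goodness parameter $r=2$. The
terms are distributed differently between $R_k$ and $Q_k$; see
Remark~\ref{rem:compare}.

\section{The representation: identities}\label{sec:identities}

For $I\in\D_j$, define
\begin{align*}
  \Phi_I^0(f,g)&=\int_{3I}TD_If\cdot M_jg\,d\mu
     +\ave g_I\int_{(3I)^c}TD_If\,d\mu,\\
  \Phi_I^k(f,g)&=\int_{S_k(I)}TD_If\cdot\big(M_jg-\ave g_I\big)\,d\mu,
     \qquad k\geq1.
\end{align*}
By \eqref{eq:near}, \eqref{eq:tail} and the inequality
$\abs{\ave g_I}\Norm{D_If}{1}\leq\Norm g2\Norm{D_If}{2}$,
\begin{equation}\label{eq:Phi}
  \abs{\Phi_I^0(f,g)}\leq C\Norm f2\Norm g2,\qquad
  \sum_{k\geq1}\abs{\Phi_I^k(f,g)}\leq C\Norm f1\Norm g\infty.
\end{equation}
For test functions, \eqref{eq:finite} and \eqref{eq:Phi} give
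$\E\sum_{I,k}\abs{\Phi_I^k(f,g)}<\infty$, which justifies all rearrangements of
the series
\[
  \Lambda_T(f,g)=\sum_{I\in\D}\sum_{k\geq0}\Phi_I^k(f,g)
\]
and of its expectation.

\begin{proposition}\label{prop:telescope}
For test functions, $\pair{Tf}{g}=\Lambda_T(f,g)+\Lambda_{T^*}(g,f)$ almost
surely.
\end{proposition}

\begin{proof}
By bilinearity,
\[
  \pair{TE_{j+1}f}{E_{j+1}g}-\pair{TE_jf}{E_jg}
  =\pair{TD_jf}{M_jg}+\pair{T^*D_jg}{M_jf}.
\]
Both sides vanish unless $-\tau\leq j<0$, and the left sides add up to
$\pair{Tf}{g}$. Since the rings partition $(3I)^c$, we have
$\pair{TD_If}{M_jg}=\sum_{k\geq0}\Phi_I^k(f,g)$ for each $I\in\D_j$, and
likewise for $T^*$.
\end{proof}

For each $k\geq0$, the quantity $F(L)=\sum_{I:I^{(k)}=L}\Phi_I^k(f,g)$ is
determined by the cube $L$; it does not involve the ancestors of $L$. So
Lemma~\ref{lem:average} applies. Grouping the good cubes $L$ according to
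$K=L^{(2)}$, we get
\begin{equation}\label{eq:averaged}
  \E\Lambda_T(f,g)
  =2^d\,\E\sum_{k\geq0}\sum_{K\in\D}\sum_{I\in\G_k(K)}\Phi_I^k(f,g),
\end{equation}
where
\[
  \G_k(K)=\{I\in\D:I^{(k+2)}=K,\ I^{(k)}\text{ is good}\}.
\]
This is the only use of averaging in the proof.

\begin{lemma}\label{lem:cancel}
If $I\in\G_k(K)$, then
\[
  \Phi_I^k(f,g)=\Phi_I^k\big(D_K^{(k+2)}f,P_K^{(k+3)}g\big)+
  \begin{cases}
    \ave g_K\pair{f}{D_IT^*1},&k=0,\\ 0,&k\geq1.
  \end{cases}
\]
\end{lemma}

\begin{proof}
Let $I\in\D_j$. The left side depends on $f$ only through
$D_If=D_ID_K^{(k+2)}f$, and on $g$ only through the values of $E_{j+1}g$ on
$3I^{(k)}$. By goodness, this set lies in $K$, where
$E_{j+1}g=P_K^{(k+3)}g+\ave g_K$. Finally,
$\Phi_I^0(f,1)=\int TD_If\,d\mu=\pair{f}{D_IT^*1}$, while $\Phi_I^k(f,1)=0$ for
$k\geq1$.
\end{proof}

We now define the blocks by
\begin{align*}
  \omega(\tfrac12)\pair{B_Kf}{g}
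    &=2^d\sum_{I\in\G_0(K)}\Phi_I^0(f,P_K^{(3)}g),\\
  \omega(2^{-k})\pair{A_K^{(k)}f}{g}
    &=2^d\sum_{I\in\G_k(K)}\Phi_I^k(f,g),\qquad k\geq1.
\end{align*}
By Lemma~\ref{lem:cancel}, they satisfy \eqref{eq:structure}, and
\eqref{eq:averaged} becomes
\[
  \E\Lambda_T(f,g)=\E\Big(\omega(\tfrac12)\pair{R_1f}{g}
   +\sum_{k\geq1}\omega(2^{-k})\pair{Q_kf}{g}+\pair{f}{\Pi_{T^*1}g}\Big).
\]
The same construction for $\Lambda_{T^*}(g,f)$ gives operators
$\tilde R_1,\tilde Q_k$ and the term $\pair{g}{\Pi_{T1}f}$. With
$R_{-1}=\tilde R_1^*$ and $Q_{-k}=\tilde Q_k^*$,
Proposition~\ref{prop:telescope} yields the identity of Theorem~\ref{thm:main}.
(The paraproduct terms are separately integrable by the uniform bounds below.)
By symmetry, it suffices from now on to consider $b=T^*1$ and $k\geq1$.

\section{The representation: estimates}\label{sec:estimates}

The dyadic system is fixed for the rest of the paper.

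\subsection{The paraproducts}

The dyadic Carleson embedding theorem, valid for every locally finite measure,
states that if $a_K\geq0$ and $\sum_{K\subseteq Q}a_K\leq C_0\mu(Q)$ for all
$Q\in\D$, then $\sum_Ka_K\abs{\ave g_K}^2\leq4C_0\Norm g2^2$. By orthogonality,
\[
  \Norm{\Pi_bg}{2}^2=4^d\sum_Ka_K\abs{\ave g_K}^2,\qquad
  a_K=\sum_{I\in\G_0(K)}\Norm{D_Ib}{2}^2.
\]
Fix $Q\in\D$, and let $W$ run through the maximal dyadic cubes with
$3W\subseteq Q$. These are disjoint. If $I\in\G_0(K)$ and $K\subseteq Q$, then
$3I\subseteq Q$, so $I$ lies in some $W$. On $W$, the integral in \eqref{eq:T1}
is bounded by \eqref{eq:Hormander}. Bessel's inequality and \eqref{eq:testing}
therefore give
\[
  \sum_{K\subseteq Q}a_K
  \leq\sum_W\sum_{I\subseteq W}\Norm{D_Ib}{2}^2
  \leq\sum_W\int_W\big(\abs{T^*1_Q}+C\big)^2d\mu\leq C\mu(Q).
\]
Hence $\Norm{\Pi_b}{2\to2}\leq C$.

\subsection{The operators $Q_k$}

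Fix $k\geq1$, and let $j$ be the generation of the cubes in $\G_k(K)$. By
definition, $A_K^{(k)}=A_K'-A_K''$, where
\begin{align*}
  A_K'f&=\frac{2^d}{\omega(2^{-k})}\sum_{I\in\G_k(K)}
     M_j\big(1_{S_k(I)}TD_If\big),\\
  A_K''f&=\frac{2^d}{\omega(2^{-k})}\sum_{I\in\G_k(K)}
     \frac{1_I}{\mu(I)}\int_{S_k(I)}TD_If\,d\mu.
\end{align*}
Here $S_k(I)\subseteq K$ and $\mu(K)\leq C\ell(K)^n$. From \eqref{eq:far} and
$\Norm{D_If}{1}\leq2\Norm{1_If}{1}$ we obtain
\begin{equation}\label{eq:pointwise}
  \abs{A_K'f}\leq C\frac{\Norm{1_Kf}{1}}{\ell(K)^n}1_K\leq C\ave{\abs f}_K1_K,
  \qquad
  \abs{A_K''f}\leq C1_KE_j\abs f.
\end{equation}
This gives the kernel bound \eqref{eq:kernel}. Averaging operators are
contractions, so it also shows that $A_K'$ and $A_K''$ are uniformly bounded on
$L^1(\mu)$ and on $L^2(\mu)$. By \eqref{eq:structure}, Cauchy--Schwarz and
\eqref{eq:orth},
\begin{equation}\label{eq:sqrt}
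  \abs{\pair{Q_kf}{g}}
  \leq C\sum_K\Norm{D_K^{(k+2)}f}{2}\Norm{P_K^{(k+3)}g}{2}
  \leq C\sqrt{k+3}\,\Norm f2\Norm g2.
\end{equation}

\subsection{The operator $R_1$}

The set $\G_0(K)$ has $2^d$ elements, so \eqref{eq:Phi} gives
$\Norm{B_K}{2\to2}\leq C$. The computation \eqref{eq:sqrt} with $k=0$ then shows
that $\Norm{R_1}{2\to2}\leq C$.

\begin{remark}\label{rem:compare}
To arrange the terms as in \cite[Theorem 3.1]{GH}, write
\[
  A_K^{(k)}=P_K^{(k)}A_K^{(k)}+\big(P_K^{(k+3)}-P_K^{(k)}\big)A_K'
   -\sum_{H:H^{(k)}=K}P_H^{(3)}A_K''D_H^{(2)}.
\]
By \eqref{eq:pointwise}, the first two terms are blocks of the kind used there
for $Q_k$ and $R_k$. The remaining terms have the form of $B_H$, and can be
absorbed into $R_1$ because $\sum_k\omega(2^{-k})<\infty$. For negative indices,
\cite{GH} uses one generation fewer. This is obtained by replacing $M_j$ with
$E_{j+1}$ in $\Lambda_T$ and with $E_j$ in $\Lambda_{T^*}$, which does not
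affect the proof.
\end{remark}

\section{The shift structure for doubling measures}\label{sec:shifts}

A \emph{dyadic shift} of type $(u,v)$, and of complexity $\max(u,v)$, is an
operator $\sum_KV_K$ such that $V_K=D_K^{(u)}V_KD_K^{(v)}$ and the kernel of
$V_K$ is bounded by $C/\mu(K)$. The latter condition is the same as
$\Norm{V_K}{1\to\infty}\leq C/\mu(K)$. The adjoint of a shift is again a shift.

Let $\mu$ be doubling. A cube and its children then have comparable measures, so
that
\begin{equation}\label{eq:doubling}
  \Norm{D_K^{(u)}}{p\to q}\leq C\mu(K)^{1/q-1/p},
  \qquad u\in\{0,1,2\},\quad1\leq p\leq q\leq\infty.
\end{equation}

\subsection{The operator $R_1$}

We have $B_K=\sum_{u=0}^2D_K^{(u)}B_KD_K^{(2)}$. Each term maps
$L^1\to L^2\to L^2\to L^\infty$ with norm at most $C/\mu(K)$, by
\eqref{eq:doubling}. Thus the kernel of $B_K$ is bounded by $C/\mu(K)$, and
$R_1$ is a sum of three shifts of complexity $2$.

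\subsection{The operators $Q_k$}

By \eqref{eq:structure} and $D_K^{(u)}=\sum_{J:J^{(u)}=K}D_J$,
\[
  Q_k=\sum_{u=0}^{k+2}\Big(\sum_{K\in\D}D_K^{(u)}A_K'
     -\sum_{J\in\D}D_JA_{J^{(u)}}''\Big).
\]
The first inner sum is a shift of type $(u,k+2)$. Indeed,
$A_K'=A_K'D_K^{(k+2)}$, and the kernel bound follows from \eqref{eq:pointwise}
and $\Norm{D_K^{(u)}}{\infty\to\infty}\leq2$.

In $D_JA''_{J^{(u)}}f$, only the terms of $A''_{J^{(u)}}f$ with $I\subseteq J$
contribute, and these are unchanged if $f$ is replaced by $D_J^{(k+2-u)}f$.
Moreover,
\[
  \Norm{D_JA''_{J^{(u)}}}{1\to\infty}
  \leq\Norm{D_J}{1\to\infty}\Norm{A''_{J^{(u)}}}{1\to1}\leq C/\mu(J).
\]
So the second inner sum is a shift of type $(0,k+2-u)$. Altogether, $Q_k$ is a
sum of $2(k+3)$ shifts of complexity at most $k+2$, and Theorem~\ref{thm:main}
is proved.

\subsection{Weak type}

The last assertion of Theorem~\ref{thm:details} follows as in
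\cite[Section 7]{GH}; we recall the argument for completeness. For $k\geq1$,
each of $R_k,Q_k,R_k^*,Q_k^*$ has the form $U=\sum_KV_K$, where
$V_K=1_KV_KP_K^{(k+3)}$ and $\Norm{V_K}{1\to1}\leq C$. Let $f=h+\sum_Jb_J$ be
the dyadic Calder\'on--Zygmund decomposition at height $\lambda$. Then
$\mu(\bigcup J)\leq\Norm f1/\lambda$ and
$\Norm{Uh}{2}^2\leq Ck\Norm h2^2\leq Ck\lambda\Norm f1$. Since $b_J$ is
supported on $J$ and has integral zero, $V_Kb_J$ vanishes outside $J$ unless
$J\subsetneq K\subseteq J^{(k+2)}$. Hence
$\sum_J\Norm{1_{J^c}Ub_J}{1}\leq Ck\Norm f1$, and Chebyshev's inequality gives
$\mu(\abs{Uf}>\lambda)\leq Ck\Norm f1/\lambda$.

\section{The plain Dini condition}\label{sec:Dini}

It remains to prove \eqref{eq:block}. We use two classical martingale
inequalities, valid for arbitrary filtrations. These are Doob's inequality
$\Norm{\sup_j\abs{E_jg}}{2}\leq2\Norm g2$ and Davis's inequality \cite{Davis},
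\[
  \Big\|\sum_jd_j\Big\|_1\leq C\Big\|\Big(\sum_j\abs{d_j}^2\Big)^{1/2}\Big\|_1
\]
for every finite martingale difference sequence $(d_j)$.

\begin{proof}[Proof of \eqref{eq:block}]
By symmetry, we consider $N\leq k<2N$. Fix $K\in\D_{i-2}$, a good cube
$L\in\D_i$ with $L^{(2)}=K$, and a child $L'$ of $L$. There are $4^d$ such pairs
$(L,L')$ for each $K$. All cubes $I\subseteq L'$ with $I^{(k)}=L$ have the same
ring $S_k(I)=S:=3L\setminus3L'\subseteq K$, whatever the value of $k\geq1$. The
sum of $\Phi_I^k(f,g)$ over these $I$ and over $N\leq k<2N$ is therefore
\[
  X=\int_S\int_{L'}\K(x,y)h_x(y)\,d\mu(y)\,d\mu(x),
\]
where
\[
  h_x(y)=\sum_{j=i+N}^{i+2N-1}D_jf(y)\big(M_jg(x)-E_jg(y)\big).
\]
For $x,y\in K$, this is unchanged if $f$ and $g$ are replaced by
$f_K=P_K^{(2N+2)}f$ and $g_K=P_K^{(2N+2)}g$. Put
$F=(\sum_j\abs{D_jf_K}^2)^{1/2}$ and $G=\sup_j\abs{E_jg_K}$.

For fixed $x$, the terms of $h_x$ are martingale differences in $y$. In
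particular, $h_x$ has integral zero on each $J\in\D_{i+N}$ contained in $L'$. We
may thus subtract $\K(x,c_J)$ from the kernel on $J$ and apply \eqref{eq:ring},
since $S=S_N(J)$. Using the inequalities of Davis and Doob, we find that
\begin{align*}
  \abs X
  &\leq C\frac{\omega(2^{-N})}{\ell(K)^n}\int_S\Norm{1_{L'}h_x}{1}\,d\mu(x)\\
  &\leq C\frac{\omega(2^{-N})}{\ell(K)^n}
     \int_K\int_KF(y)\big(G(x)+G(y)\big)\,d\mu(y)\,d\mu(x)\\
  &\leq C\omega(2^{-N})\frac{\mu(K)}{\ell(K)^n}\Norm F2\Norm G2
   \leq C\omega(2^{-N})\Norm{f_K}{2}\Norm{g_K}{2}.
\end{align*}
By \eqref{eq:orth},
$\sum_K\Norm{f_K}{2}\Norm{g_K}{2}\leq(2N+2)\Norm f2\Norm g2$. This proves
\eqref{eq:block}, and with it Corollary~\ref{cor:T1}.
\end{proof}

\end{document}
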